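\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Sp}{\mathbb{S}^2}
\begin{document}

\begin{abstract}
A unit charge on $\Sp$ is repelled logarithmically by $n$ fixed positive point charges. Legg and Dragnev showed that the region it vacates is a union of quadrature domains whose orders add up to $n$. We determine exactly which topological configurations occur, with no smoothness assumption. They are those obtained from a simple plane graph on $n$ vertices by thickening each vertex to a disc and turning each edge into either a neck or a point of tangency. The same list classifies arbitrary arrangements of disjoint quadrature domains of given orders.
\end{abstract}

\title[Topology of equilibrium supports]{The Topology of Logarithmic Equilibrium Supports on the Sphere with Point Charges}
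\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction to the problem}

Fix $n$ positive point charges on a conducting sphere, and let one further unit of charge come to rest under logarithmic repulsion. The free charge withdraws from an open set $\Omega$ and spreads uniformly over the remainder $\Sigma$. Which shapes can $\Sigma$ take?

For weak charges $\Omega$ is a union of disjoint caps \cite{BDSW}, and two equal charges are treated explicitly in \cite{CdRK}. Legg and Dragnev \cite{LD} proved that every component of $\Omega$ is a quadrature domain, whose order is the number of charges it contains. This necessary condition leaves open which arrangements of domains really occur, and how the domains can touch themselves and one another.

The topology of quadrature domains has also been studied for its own sake. Gustafsson \cite{Gu2}, building on work of Sakai, found domains of order $n\ge3$ and connectivity $2n-4$. Lee and Makarov \cite{LM1,LM2} proved that this is the maximum, and classified the unions of quadrature domains with \emph{smooth} boundary. For a single domain with singular boundary, Rashmita and Mukherjee \cite{RM} showed, under a nondegeneracy assumption, that the connectivity plus the number of double points is at most $2n-4$. Their inequality has further terms for multiple nodes and higher singularities, and they announce a study of the extremal configurations. Those coming from Suffridge polynomials were classified in \cite{LMM}.

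We give the full topological classification, for any number of components and with all tangencies allowed (Theorem \ref{main}). A configuration comes from $n$ positive charges if and only if $\Omega$ can be cut into $n$ cells in such a way that no cell meets itself and no two cells meet twice. The condition is necessary for arbitrary quadrature domains too. In particular the bounds above are not the only obstructions, even for one domain. The classification is up to homeomorphism, so it does not describe the possible cusps or orders of tangency, although it does lead to the sharp bound $3n-6$ for the total number of singular points.

Iterating the Schwarz reflection and counting its critical points is the method of \cite{LM1,RM}, and goes back to Khavinson and \'Swi\k{a}tek \cite{KS}. The form of the answer is suggested by the correspondence between circle packings and critically fixed anti-rational maps \cite{Ge,LLM}.

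After reviewing the background, we state the theorem in Section \ref{S3}. Necessity is proved for two domains in Section \ref{S4}, and for one domain in Sections \ref{S5} and \ref{S6}. In Section \ref{S7} we construct the charges by perturbing a circle packing. We close with examples.

\section{Potential Theory Background}

\subsection{Equilibrium Measures and External Fields}

Let
\[Q(x)=\sum_{i=1}^n q_i\log\frac1{|x-a_i|},\qquad q_i>0,\quad q=\sum q_i,\]
where the $a_i\in\Sp$ are distinct. Let $\mu_Q$ be the equilibrium measure, $F_Q$ its Frostman constant, $\Sigma$ its support, and $\Omega=\Sp\setminus\Sigma$. Write $\sigma$ for normalized area, and put
\[m_i=\frac{q_i}{1+q},\qquad u=\frac{U^{\mu_Q}+Q-F_Q}{1+q}.\]
Any positive numbers $m_i$ with sum less than $1$ arise in this way. It is known \cite{HM,LD} that $\mu_Q=(1+q)\sigma|_\Sigma$, that $u$ is $C^{1,1}$ away from the charges, and that $\Sigma$ is characterized by
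\begin{equation}\label{obst}
u\ge0,\qquad u|_\Sigma=0,\qquad \Delta u=2\pi\Big(\sigma|_\Omega-\sum m_i\delta_{a_i}\Big).
\end{equation}
We use three standard properties of this obstacle problem.

(E1) By the maximum principle, every component of $\Omega$ contains a charge, and $\Omega$ contains the cap with center $a_i$ and measure $m_i$. If these caps are disjoint, $\Omega$ is their union. Deleting a component of $\Omega$ together with its charges leaves a solution of \eqref{obst}.

(E2) By uniqueness, $u$ depends continuously on $(a_i,m_i)$, locally uniformly away from the charges. So $\{u=0\}$ is upper semicontinuous in these parameters. The same holds for $\overline\Omega$, because $\sup u\ge cr^2$ on small discs of radius $r$ centered in $\overline\Omega$.

(E3) Near a regular point, the free boundary $\partial\Omega$ depends continuously on the parameters in the $C^1$ sense \cite{Ca,Bl}.

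\subsection{Quadrature Domains}

Identify $\Sp$ with the Riemann sphere. A domain $C\neq\Sp$, equal to the interior of its closure, is a \emph{quadrature domain} if it has a \emph{Schwarz reflection}: a continuous map $R:\overline C\to\Sp$ which is anti-meromorphic in $C$ and is the identity on $\partial C$. For bounded $C$ this is equivalent to the classical quadrature identity \cite{AS}, and $S=\overline R$ is the Schwarz function.

The following facts are from \cite{Gu1,Gu2,Sa}; see also \cite[\S2]{RM}. The domain $C$ has finite connectivity $b$. Let $X$ be its Schottky double, with involution $\eta$, and let $X_+$ be the half identified with $C$. This identification extends to a meromorphic function $\varphi$ on $X$, and $R\circ\varphi=\varphi\circ\eta$ on $X_+$. The degree $n$ of $\varphi$ is the \emph{order} of $C$. By the Riemann--Hurwitz formula,
\begin{equation}\label{RH}
\varphi\text{ has }2n+2b-4\text{ critical points, counted with multiplicity.}
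\end{equation}
The boundary is smooth and analytic except at finitely many \emph{cusps}, which are simple critical points of $\varphi$ on $\partial X_+$, and \emph{double points}, where two smooth arcs are tangent. The other critical points of $\varphi$ correspond to those of $R$. Also, $R$ has finitely many fixed points in $C$.

\begin{thm}[\cite{LD}]\label{LD}
Each component of $\Omega$ is a quadrature domain, and its order is the number of charges in it.
\end{thm}

In a stereographic coordinate, its Schwarz function is determined by
\begin{equation}\label{grad}
2\,\partial u=\frac{\bar z}{1+|z|^2}-\frac{S}{1+zS}.
\end{equation}
In particular $u$ has only finitely many zeros in $\Omega$.

The \emph{faces} of $C$ are the components of $\Sp\setminus\overline C$. Since $C$ is connected, they are Jordan domains, and with the double points as edges they form a forest of $b$ trees. The map $R$ is a branched covering of degree $n$ over each face and of degree $n-1$ over $C$.

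Near a smooth boundary arc, $R$ is the reflection in that arc. We call this reflection the \emph{local inverse} of $R$. At a double point or cusp, let $\tau$ be the nontrivial local involution of $X$ with $\varphi\circ\tau=\varphi$ which exchanges the two boundary preimages, or fixes the cusp. There the local inverse is $\eta\tau$.

Consider a path in a face which joins two smooth boundary points and whose interior avoids the critical values. We say that it \emph{closes} if the lift under $R$ which begins with the local inverse also ends with the local inverse.

\subsection{Two Tools from Dynamics}

\begin{lem}\label{petal}
Let $h$ be the product of the reflections in two distinct analytic arcs tangent at $p$. Then the iterates of $h$ converge to $p$ uniformly on small sectors at $p$ around the two tangent directions.
\end{lem}

\begin{proof}
We have $h'(p)=1$ and $h\ne\mathrm{id}$. Either reflection conjugates $h$ to $h^{-1}$ and fixes the tangent directions, so these directions are not repelling. The Leau--Fatou flower theorem \cite[\S10]{Mi} gives the claim.
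\end{proof}

This applies where two quadrature domains touch. It also applies to $(\eta\tau)^2=\eta\,(\tau\eta\tau)$.

\begin{lem}\label{qc}
Let $C\ne\Sp$ be a domain equal to the interior of its closure. Let $R:\overline C\to\Sp$ be continuous, the identity on $\partial C$, and orientation-reversing quasiregular in $C$. Suppose that $R$ is anti-meromorphic outside a set which each orbit visits a uniformly bounded number of times. Then a quasiconformal homeomorphism of $\Sp$ conjugates $R$ to a Schwarz reflection.
\end{lem}

\begin{proof}
Take the standard conformal structure at the points whose orbits miss that set, including all points outside $C$, and pull it back by the iterates of $R$. The resulting invariant structure has bounded dilatation. Apply the measurable Riemann mapping theorem.
\end{proof}

\section{Equilibrium Supports via Plane Graphs}\label{S3}

Call a compact set $\Sigma\neq\emptyset,\Sp$ a \emph{pinched region} if, near each boundary point, it is topologically either a closed half-plane or the set $\{xy\ge0\}$. Points of the second kind are \emph{double points}. The components of the interior of $\Sigma$ are its \emph{faces}. By Theorem \ref{LD}, every equilibrium support is a pinched region.

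A \emph{dissection} of $\Omega=\Sp\setminus\Sigma$ is a finite family of disjoint cross-cuts of $\Omega$, none ending at a double point, which divide $\Omega$ into simply connected \emph{cells}. Its \emph{graph} has a vertex for each cell, and an edge for each cross-cut and each double point. This is a plane graph whose faces correspond to those of $\Sigma$. The set $\Omega$ is a regular neighborhood of the graph, pinched once along each edge that comes from a double point. The dissection is \emph{simple} if its graph has no loops and no multiple edges.

\begin{thm}\label{main}
Let $\Sigma$ be a pinched region, let $C_1,\dots,C_m$ be the components of its complement, and let $n_1,\dots,n_m$ be positive integers. The following are equivalent.

(i) After a homeomorphism of $\Sp$, the set $\Sigma$ is the equilibrium support for a system of positive point charges, exactly $n_j$ of which lie in $C_j$.

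(ii) After a homeomorphism of $\Sp$, each $C_j$ is a quadrature domain of order $n_j$.

(iii) The complement of $\Sigma$ has a simple dissection with exactly $n_j$ cells in $C_j$.
\end{thm}

The implication (i)$\Rightarrow$(ii) is Theorem \ref{LD}, and (iii)$\Rightarrow$(i) is proved in Section \ref{S7}. The remaining implication rests on two propositions.

For the first, let $C_1,C_2$ be disjoint quadrature domains with a finite nonempty set $P$ of common boundary points. These are smooth points of both boundaries, since a cusp or double point leaves no room for another domain. Write $i'=3-i$. Let $D_i\supset C_i$ be the exterior of that face of $C_i$ which contains $C_{i'}$. Then $D_1,D_2$ are disjoint Jordan domains whose closures meet exactly in $P$.

\begin{prop}\label{pair}
There are trees $T_i\subset D_i\cup P$, having the points of $P$ as leaves and otherwise avoiding all critical values, with the following property. For distinct $p,p'\in P$ there is an $i$ such that the path from $p$ to $p'$ in $T_i$ does not close under $R_{i'}$.
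\end{prop}

For the second, let $C$ be a quadrature domain. In each face $F$ let $T_F$ be a tree, possibly empty. Some of its leaves, called \emph{marks}, are smooth points of $\partial C$. The rest of the tree lies in $F$ and avoids the critical values. Two marks on $\partial F$ are \emph{equivalent} if the path between them in $T_F$ closes.

\begin{prop}\label{one}
If $C$ has order $n$, it has a simple dissection into $n$ cells in which inequivalent marks of the same face belong to different cells.
\end{prop}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Apply Proposition \ref{pair} to every pair of domains that touch. Fix $C_j$ and a face $F$ of it. If two domains in $F$ touch $C_j$, then each lies in the same face of the other as $C_j$ does. So their Jordan domains $D$, and hence their trees, are disjoint. Join all these trees into one tree $T_F$.

Now dissect every $C_j$ by Proposition \ref{one}. No loop or multiple edge occurs within one domain. Two points of contact between $C_i$ and $C_j$ are inequivalent for at least one of these domains, so they do not join the same pair of cells.
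\end{proof}

\section{Two Domains via Iterated Reflection}\label{S4}

\begin{proof}[Proof of Proposition \ref{pair}]
The plan is to route each path through points that survive as many reflections as possible. A path that closes then produces a path that survives longer.

Put $D_i^0=D_i$ and $D_i^{k+1}=R_i^{-1}(D_{i'}^k)$. These sets decrease with $k$. Their components are finitely connected, with piecewise analytic boundary. Near $p\in P$, the set $D_i^k$ is one side of an analytic arc tangent to $\partial C_i$.

Let $d_i(p,p')\le\infty$ be the supremum of those $k$ for which $p$ and $p'$ border the same component of $D_i^k$. Applying $R_i$ shows that $d_{i'}\ge d_i-1$, so $d_1$ and $d_2$ are infinite together. The relation $d_i=\infty$ divides $P$ into \emph{clusters}.

For a cluster $P_0$, let $U_i^k$ be the component of $D_i^k$ that it borders. Let $\widehat U_i^k\subset D_i$ be the simply connected domain obtained by filling the holes of $U_i^k$. Let $V$ be the finite set of critical values of $R_1$ and $R_2$. Choose $k_0\geq1$ larger than all finite values of $d_1,d_2$, and so large that, for every cluster, $V\cap\widehat U_i^k$ is independent of $k\ge k_0$. Since $\overline{D_i^1}\cap\partial D_i=P$, we have
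\begin{equation}\label{touch}
\overline{U_i^{k_0}}\cap\partial D_i=P_0.
\end{equation}

The map $R_i:U_i^{k+1}\to U_{i'}^k$ is proper and fixes $P_0$. It therefore induces a covering between the circles of prime ends of $\widehat U_i^{k+1}$ and $\widehat U_{i'}^k$. The points of $P_0$ lie on all these circles in the same cyclic order, reversed when $i$ changes. So the arcs between consecutive points correspond, and corresponding arcs leave a point of $P_0$ in the same direction.

We now build the trees. For each cluster discard one of these arcs, the same one for $i=1,2$. In a thin collar of $\partial\widehat U_i^{k_0}$, contained in $U_i^{k_0}\setminus V$, draw a comb which runs along the remaining arcs and has a tooth ending at each point of $P_0$. For a one-point cluster draw just the tooth. Then, for $k=k_0-1,\dots,0$ in turn, connect the trees lying in each component of $D_i^k$ by arcs in that component which avoid $V$. This produces $T_i$.

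CASE 1: $p$ and $p'$ lie in different clusters.

The path between them in $T_i$ lies in $D_i^{d_i}$. If it closes, its lift shows that $d_{i'}\ge d_i+1$. This cannot hold for both values of $i$.

CASE 2: $p$ and $p'$ lie in one cluster $P_0$.

Suppose that both paths close. Let $I_i^k$ be the open arc of prime ends of $\widehat U_i^k$ from $p$ to $p'$ which avoids the discarded arc. For $k\ge k_0$, a cross-cut running close to $I_i^k$ inside $U_i^k$ has all of $V\cap\widehat U_i^{k_0}$ on its far side. So all these cross-cuts are homotopic in $\widehat U_i^{k_0}\setminus V$, and they all close. This means that
\begin{equation}\label{homeo}
R_i\text{ maps }I_i^{k+1}\text{ homeomorphically onto }I_{i'}^k\qquad(k\ge k_0).
\end{equation}
Since $P_0$ is fixed, we may pass to a subarc and assume that $p,p'$ are consecutive in $P_0$.

For $k\ge k_0$ the curve $I_i^{k+k_0}$ lies inside $U_i^k$. Indeed, if one of its points lay on $\partial U_i^k$, then $k$ reflections would send it to a point of some $I_j^{k_0}$ lying on $\partial D_j$, contrary to \eqref{touch}.

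Let $W_i^k$ be the component of $\widehat U_i^k\setminus I_i^{k+k_0}$ adjacent to $I_i^k$. It is simply connected. It is also disjoint from $\widehat U_i^{k+k_0}$. Otherwise a cross-cut from $p$ through $\widehat U_i^{k+k_0}\cup W_i^k$ to a point of $I_i^k$ would separate the two ends of $I_i^{k+k_0}$ without meeting it. Hence $W_i^k$ contains no critical value.

The inverse of \eqref{homeo} therefore continues to a branch of $R_i^{-1}$ on $W_{i'}^k$. Its image avoids $\partial\widehat U_i^{k+1}$ and $I_i^{k+1+k_0}$, so it lies in $W_i^{k+1}$. Composing these branches an even number of times gives a normal sequence of holomorphic maps $W_1^{k_0}\to D_1$. By Lemma \ref{petal} the sequence converges to $p$ on an open set next to one end of $I_1^{k_0}$, and to $p'$ on an open set next to the other. This contradicts Vitali's theorem.
\end{proof}

\section{Simple Dissections via Folding}\label{S5}

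This section is combinatorial. Its first lemma is a relative of the planar edge-splitting theorem of Nagamochi and Eades \cite{NE}; we need the embedding to stay fixed.

Let $G$ be a simple plane graph whose outer face is bounded by a cycle $Z$. The \emph{load} $\ell(x)$ of a vertex on $Z$ is the number of chords of $Z$ at $x$. The load of any other vertex is the number of its neighbors on $Z$, minus $2$.

\begin{lem}\label{fold}
Suppose that $Z$ has length $2a\ge4$ and that all loads are at most $a-1$. Then the edges of $Z$ can be glued in pairs to form a tree with $a+1$ vertices, so that $G$ becomes a simple graph on the sphere.
\end{lem}

\begin{proof}
For $a=2$ we identify two opposite vertices of $Z$. This fails only if they are joined by a path of length at most $2$ avoiding the other two. If both choices failed, the two paths would cross at a vertex of load $2$.

Let $a\ge3$, and write $v^\pm$ for the neighbors of $v$ along $Z$. Call $v$ \emph{free} if $v^-$ and $v^+$ have distance at least $3$ in $G-v$. Gluing the edges $vv^-$ and $vv^+$ then leaves a simple graph with an outer cycle of length $2a-2$. All its loads are at most $a-2$, provided that

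(A) $\ell(v^-)+\ell(v^+)\le a-2$, and

(B) every vertex other than $v$ of load $a-1$ is joined to $v$ by an edge not in $Z$.

By induction it suffices to find a free vertex satisfying (A) and (B). Planarity gives two sources of free vertices. A vertex with two chords is free. And if $x\notin Z$ has at least four neighbors on $Z$, including $v$ but not $v^+$, then $v$ is free.

CASE 1: some $v\in Z$ has load $a-1$.

Then $v$ is free, and $a-2$ other vertices of $Z$ are not adjacent to it. The chords at $v$ cut the disc into regions. The loads of $v^-$ and $v^+$ are bounded by the numbers of these non-neighbors in the first and last regions, which gives (A). Each region has at most $a$ vertices on $Z$ besides $v$, which gives (B).

CASE 2: Case 1 fails, and some $x\notin Z$ has load $a-1$.

Now $a-1$ vertices of $Z$ are not adjacent to $x$. Choose a neighbor $v$ of $x$ such that $v^+$ is not a neighbor; then $v$ is free. The edges from $x$ to $Z$ cut the disc into at least four regions. If the region of $v^+$ contains $g$ non-neighbors, then $\ell(v^+)\le g-1$ and $\ell(v^-)\le a-1-g$. This gives (A). Another vertex of load $a-1$ must lie in a region containing all the non-neighbors, and be adjacent to all its vertices on $Z$, including $v$. This gives (B).

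CASE 3: all loads are at most $a-2$.

Here (B) is vacuous. Suppose that no vertex is free, and let $v_1,\dots,v_4$ be consecutive on $Z$. There are paths of length at most $2$ from $v_1$ to $v_3$ avoiding $v_2$, and from $v_2$ to $v_4$ avoiding $v_3$, and they must meet. A common middle vertex would be adjacent to all four, and would yield a free vertex. So $v_1v_4$ is a chord. This cannot happen at every position, since the chords would cross.

So let $v$ be free, and suppose that (A) fails. If $\ell(v^\pm)\le1$, then $a=3$ and both $v^\pm$ have a chord; in a hexagon this prevents $v$ from being free. Thus, say, $\ell(v^-)\ge2$, and $v^-$ is free too. Then no chord joins two of $v^{--},v^-,v,v^+$. There are at most $2a-3$ chords in all, so $\ell(v^{--})+\ell(v)\le a-2$. Hence $v^-$ satisfies (A).
\end{proof}

Now let $\Sigma$ be a pinched region with connected complement $C$ and at least two faces. On the boundary of each face $F$ choose $s_F\ge3$ \emph{corners}, including all its double points. The other corners are called \emph{notches}. A \emph{run} is a part of the boundary of $C$, traversed from within $C$, between consecutive notches. Put
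\[w=\sum_F(s_F-2).\]

\begin{lem}\label{corners}
Suppose that $s_F\le n$ for all $F$ and that $w\le2n-4$. If $w=2n-4$, suppose also that no run passes through more than $n-2$ double points. Mark finitely many boundary points other than corners. Then $C$ has a simple dissection into $n$ cells, in which marks on different arcs between the corners of one face belong to different cells.
\end{lem}

\begin{proof}
Replace each face by an $s_F$-gon, with a side for each corner and a vertex for each arc between corners. Glue these along the sides that come from double points. Each tree of faces becomes a polygon subdivided by diagonals, whose vertices are the runs. A run through $r$ double points has $r$ diagonals and lies on $r+1$ faces. Two vertices lie on at most two common faces, and there are at most $w$ faces in all.

Suppose that some run has $r\ge n-1$, so that $w\le2n-5$. There is only one such run, because two would require $2n-2$ faces. Moreover $r\le2n-6$, and every face along this run has $s_F\le n-2$. Add a notch in its middle. Now every vertex has at most $n-2$ diagonals, and the other hypotheses still hold.

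If there are several polygons, each has fewer than $2n-4$ faces. Each has two vertices without diagonals. Their counterclockwise successors cannot both have $n-2$ diagonals, as that would require $2n-4$ faces. So each polygon has a counterclockwise side leading from a vertex with no diagonal to one with at most $n-3$. Glue two polygons along such sides, in opposite directions. The two new vertices have at most $n-2$ diagonals. Repeat until a single polygon, with $w+2$ sides, remains.

Inside each $s_F$-gon put an auxiliary vertex joined to all its vertices. Then subdivide an outer side until there are $2n-2$ sides; this amounts to adding notches next to an existing one. Lemma \ref{fold} applies with $a=n-1$. On deleting the auxiliary vertices we obtain a simple graph on the sphere with $n$ vertices, in which the $s_F$ original vertices of each face are distinct.

Draw a copy of each face of $\Sigma$ inside its polygon, with the copies touching across the original diagonals. The complement of the copies is homeomorphic to $C$, by a map respecting the boundary. Arcs joining the notches across the remaining edges form the required dissection.
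\end{proof}

\section{One Domain via Critical Points}\label{S6}

Let $C$ be a quadrature domain of order $n$. Our notches will come from critical points. A \emph{slit} is an arc in a face, from a smooth boundary point (its \emph{foot}) to a critical value, whose lift by the local inverse ends at a critical point. It is required to meet no other critical value. We use the following dichotomy.

$(*)$ Let $E$ be a simply connected subdomain of a face, with a smooth arc $J\subset\partial C$ on its boundary. Then either $E$ contains a slit with foot on $J$, or the local inverse at $J$ continues to a branch of $R^{-1}$ on $E$.

To see this, join the critical values in $E$ to $J$ by disjoint arcs. If none is a slit, the local inverse continues over a neighborhood of these arcs, and then over $E$ by the monodromy theorem.

The next lemma is a version of the critical point counts in \cite{LM1,RM}.

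\begin{lem}\label{three}
Suppose that $C$ has at least two faces, and let $F$ be one of them. We can replace $C$ by a quasiconformal image, again a quadrature domain of order $n$, so that the singular points on $\partial F$ and the feet of some disjoint slits in $F$ number at least three. The coverings over the other faces are unchanged, up to this homeomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{qc} we may first perturb $R$ inside $R^{-1}(F)$ to make its critical points there simple. Take a maximal system of disjoint slits in $F$, and suppose that the feet and singular points number at most two. They divide $\partial F$ into arcs. By $(*)$, each arc gives a branch of $R^{-1}$ on the complement $E$ of the slits in $F$.

If there were no dividing point, the branch would map $F$ onto the exterior of $F$, and $F$ would be the only face. At a dividing point the two adjacent arcs give different branches. So there are exactly two arcs $J_1,J_2$, with branches $g_1,g_2$.

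Foliate $E$ by arcs from $J_1$ to $J_2$ which, at either end of $E$, shrink to the singular point or tend to the doubled slit. Their images under $g_1$ and $g_2$ are the tracks of a homotopy $H_1$ in $\overline C$ which fixes the singular points. It leads from $\beta_0=\partial F$ to a closed curve $\beta_1$ that $R$ maps homeomorphically onto $\beta_0$. Lift $H_1$, starting at $\beta_1$, to a homotopy $H_2$ from $\beta_1$ to a curve $\beta_2$, and so on. Define the \emph{rank} of a point to be the number of iterations needed to reach $\overline F$. The points strictly between $\beta_{k-1}$ and $\beta_k$ have rank $k$.

We claim that some track meets a critical point not belonging to a slit. Suppose not. Then all the inverse branches taking $\beta_1$ to $\beta_k$ are defined on a fixed disc about any nonsingular point of $\beta_1$. Their images consist of points of rank $k$ or $k+1$, so their areas tend to zero. By Koebe's theorem, so do the diameters of the images of a smaller disc. Near the singular points these branches are iterates of $\eta\tau$, and on $\beta_1$ they converge uniformly, in $\Sp$, to the singular point by Lemma \ref{petal}. Hence the diameter of $\beta_k$ tends to zero. But $\beta_k$ is homotopic to $\partial F$ in $\overline C$, so it separates $F$ from another face. This proves the claim.

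Let $c$ be a first such critical point. The tracks give an arc $\widetilde\omega$ from $\partial F$ to $c$. Its image $\omega=R(\widetilde\omega)$ crosses $F$ and then runs outward, through increasing ranks, to $R(c)$. After a small perturbation it avoids the slits and all other critical values.

Let $D$ be a thin neighborhood of the part of $\omega$ from a point of $F$ onward. Let $U\Subset C$ be the component of $R^{-1}(D)$ containing $c$. Choose a diffeomorphism $h$ supported in $D$ which slides $\omega$ back along itself into $F$ and never increases rank. Replace $R$ by $h\circ R$ on $U$. The old rank is bounded on $U$ and strictly decreases under the new map, so Lemma \ref{qc} applies. For the new map, $h(\omega)$ is an additional slit.
\end{proof}

Now suppose that $s_F\geq3$ corners have been chosen on every face, and that each notch is a cusp or the foot of a slit, the slits being disjoint. If there are $e$ double points, there are $b+e$ faces. So $w$ equals the number of notches minus $2b$. Different notches account for different critical points of $\varphi$, and \eqref{RH} gives
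\begin{equation}\label{count}
w\le2n-4.
\end{equation}
In the case of equality we adapt the Levy cycle argument used for critically fixed maps \cite{Ge}.

\begin{lem}\label{runs}
If $w=2n-4$, then no run passes through more than $n-2$ double points.
\end{lem}

\begin{proof}
Equality means that every critical point of $\varphi$ is simple and belongs to a notch. So the only critical values are the cusps and the tips of the slits.

Suppose that a run passes through $r\ge n-1$ double points, and let $x$ be its last point. If $x$ is the foot of a slit $\kappa$, let $\nu$ be the arc through the critical point which $R$ folds onto $\kappa$. It joins $x$ to another preimage $x'$ of $x$. If $x$ is a cusp, put $\kappa=\nu=\{x\}$ and $x'=x$. For a double point $p$ on the run, let $p^-$ be its preimage in $\partial X_+$ on the run, and $p^+$ the other one.

Besides itself, the run has $n-1$ lifts under $\varphi\circ\eta$, all in $\overline{X_+}$. The $r$ points $p^+$ and the point $x'$ lie on these lifts, so two of them lie on the same lift. Take two that are consecutive along it. We obtain a subarc $\lambda$ of the run, and a lift $\lambda'$ with interior in $C$, of one of two kinds:

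(a) $\lambda$ joins $p^-$ to $p_1^-$ and $\lambda'$ joins $p^+$ to $p_1^+$, where $p_1\ne p$;

(b) $\lambda$ joins $p^-$ to $x$ and $\lambda'$ joins $p^+$ to $x'$.

In case (a), omit $\kappa$ and $\nu$ in what follows. In the sphere, $\gamma=\lambda\cup\nu\cup\lambda'$ is a Jordan curve. Let $\Delta$ be the side of $\gamma$ containing the faces along $\lambda$. Let $\widetilde\Delta$ be the component of $R^{-1}(\Delta\setminus\kappa)$ adjacent to $\lambda$ from the other side.

Since $R(\gamma)\subset\lambda\cup\kappa$, the domain $\widetilde\Delta$ misses $\gamma$, and so lies outside $\Delta$. As $R$ is the identity on $\partial C$, it follows that $R:\widetilde\Delta\to\Delta\setminus\kappa$ is proper. A critical point with value in $\Delta\setminus\kappa$ is joined to the foot of its slit by the lifted slit, which misses $\gamma$. Such a point therefore lies in $\Delta$, and not in $\widetilde\Delta$. Hence $R:\widetilde\Delta\to\Delta\setminus\kappa$ is a homeomorphism. So the boundary circuit of $\Delta\setminus\kappa$ lifts, beginning with $\lambda$ itself, to a contractible loop in $\overline{X_+}$.

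In case (a), this says that the lift of $\lambda'$ starting at $p^-$ is homotopic to $\lambda$. Put $\alpha=\lambda$.

In case (b), it says that the lift of $\nu\lambda'^{-1}$ starting at $x'$ is homotopic to $\nu^{-1}\lambda^{-1}$. Put $\alpha=\lambda\nu\lambda'^{-1}$, a path from $p^-$ to $p^+$. Its lift starting at $p^+$ is then homotopic to $\alpha^{-1}$.

In both cases the endpoints of $\alpha$ are distinct points of $\partial X_+$ over double points, and lifting $\alpha$ twice gives a path homotopic to $\alpha$. Since $R$ has no critical values in $C$, this branch of $R^{-2}$ defines a holomorphic self-map of the unit disc, the universal cover of $X_+$. Near two distinct boundary points it agrees with $(\eta\tau)^2$. By Lemma \ref{petal} its iterates converge to these two points on two open sets, contrary to Vitali's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
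We use induction on $n$. Near each double point, each of the two faces is a thin horn. Draw a short arc across the horn, attach it to the tree, and take its ends as new marks. They are inequivalent, because the lift of the arc stays on one side of the horn. Thus each double point of a face lies alone between two consecutive inequivalent marks.

Two marks are equivalent exactly when they lie on the same one of the $n$ lifts of $T_F$. So each face has at most $n$ classes of marks.

CASE 1: on some face $F$, a class is not an interval in the cyclic order.

Choose equivalent marks $x,y$ such that both arcs of $\partial F$ between them contain marks of other classes. Let $t$ be the path from $x$ to $y$ in $T_F$, which we may take smooth and orthogonal to $\partial C$. Let $\tilde t\subset\overline C$ be its closing lift, and let $O',O''$ be the two sides of the Jordan curve $t\cup\tilde t$.

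Take a thin lens $L\subset O''$ bounded by $\tilde t$ and an arc $t'$ which follows $\partial C$ near $x$ and $y$. Attach $L$ to $C\cap O'$ along $\tilde t$ to form a domain $C'$. Keep $R$ on $C\cap O'$. Extend it to $L$ by a diffeomorphism onto $O''\setminus\overline L$ which equals $R$ near $\tilde t$ and is the identity on $t'$. An orbit meets $L$ at most once, so Lemma \ref{qc} turns $C'$ into a quadrature domain, of some order $n'$. Give it the parts of the trees lying in $\overline{O'}$. Inequivalent marks remain inequivalent. Define $C''$ and $n''$ symmetrically.

Counting the preimages of a generic point of $F\cap O'$ gives $n'+n''=n+1$. Both new domains have inequivalent marks, so $n',n''\ge2$, and hence $n',n''<n$. Dissect both by induction. Since $y$ is equivalent to $x$, we may slide the ends of cross-cuts off the new boundary arcs, past $y$, so that each new arc belongs to the cell of $x$.

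Now remove the lenses and reunite the two pieces along $\tilde t$. This merges two cells and leaves $n$ in all. The marks of $F$ in the merged cell are all equivalent to $x$. The graph is the union of two simple graphs with one common vertex, so it is simple.

CASE 2: every class is an interval.

If $C$ has only one face, it is a Jordan domain. Cut off $n-1$ disjoint boundary arcs, one for each class but one, and the others free of marks. The graph is a star.

Otherwise, apply Lemma \ref{three} to each face with at most two classes. Such a face has at most two double points. Complete them to three corners, using cusps and feet of slits.

On every other face choose one corner in each gap between consecutive classes. Take the double point if there is one, and otherwise a cusp if there is one. If there is neither, the gap is smooth, while the tree path between its ends does not close. By $(*)$, the region between the gap and this path contains a slit with foot in the gap, and we take that foot.

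Now \eqref{count} holds. In particular $n\ge3$, and so $s_F\le n$ for every face. Lemma \ref{runs} supplies the last hypothesis of Lemma \ref{corners}. On faces with two classes, slide the notches, without crossing double points, until both gaps between the classes contain a corner. This does not change the number of double points on any run. Lemma \ref{corners} now gives the dissection.
\end{proof}

\section{Realization via Circle Packings}\label{S7}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Like Sakai and Gustafsson (see \cite{Gu2}), we let the discs of a packing overlap slightly. The additional task is to keep prescribed tangencies exact.

Let $G$ be the graph of the dissection. Embed it as an induced subgraph of a simple triangulation $G^*$ with $N\ge4$ vertices. To do this, add isolated vertices if necessary, triangulate, and perform a stellar subdivision of each added edge. Call the edges which come from cross-cuts \emph{necks}, and all other edges of $G^*$ \emph{contacts}. It suffices to realize $G^*$. Indeed, each added vertex then gives a separate component of $\Omega$, which can be deleted by (E1).

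By Koebe's theorem, $G^*$ is the contact graph of a packing of plane discs, with centers $z_i$ and radii $r_i$. For an edge $e=ij$ let $t_e=|z_i-z_j|-r_i-r_j$. At a packing, the differentials of the functions $t_e$ are linearly independent \cite{BBP,CGT}. So there is a continuous family of systems of $N$ discs, parametrized by all small vectors $t=(t_e)$. Regard the discs as spherical caps. Put a charge at the center of each, with $m_i$ equal to its measure, and let $u_t,\Omega_t,\Sigma_t$ be the solution of \eqref{obst}.

Around each point of tangency choose a small closed rectangle $B_e$. Its top and bottom lie inside the two caps, and its left and right sides cross the circles transversally. By (E1)--(E3) there is $\delta>0$ with the following property. If all $|t_e|\le\delta$, then outside the interiors of the rectangles, $\Sigma_t$ is a small $C^1$ perturbation of the $2N-4$ truncated interstices of the packing.

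For $0<\varepsilon<\delta$, consider the cube on which $t_e=-\varepsilon$ for necks and $-\varepsilon\le t_e\le\delta$ for contacts. For a contact $e$ define two subsets of this cube:
\begin{align*}
A_e^+&=\{t:\ \{u_t=0\}\cap B_e\text{ connects the left and right sides}\},\\
A_e^-&=\{t:\ \overline{\Omega_t}\cap B_e\text{ connects the top and bottom}\}.
\end{align*}
They are closed by (E2). They cover the cube, because if $t\notin A_e^+$, then $\{u_t>0\}$ connects the top and bottom.

When $t_e=-\varepsilon$ the two caps overlap, so $t\in A_e^-$. When $t_e=\delta$ and all other coordinates are nonnegative, $\overline{\Omega_t}$ is the union of the closed caps, and misses a path across $B_e$ from left to right. By (E2) and compactness, the whole facet $t_e=\delta$ lies in $A_e^+$ once $\varepsilon$ is small enough. Apply the Poincar\'e--Miranda theorem to the functions
\[\operatorname{dist}(t,A_e^+)-\operatorname{dist}(t,A_e^-).\]
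It gives a point $t$ belonging to $A_e^+\cap A_e^-$ for every contact $e$.

For this $t$ we can draw $G^*$ in $\overline{\Omega_t}$, with the charges as vertices, each edge passing through its rectangle, and the necks lying in $\Omega_t$. So the truncated interstices lie in $2N-4$ different faces of $\Sigma_t$, one in each triangle. There are no further faces. Indeed (i)$\Rightarrow$(iii) is already proved, and a simple plane graph on $N$ vertices has at most $2N-4$ faces.

The faces on the two sides of a neck do not touch. Those on the two sides of a contact $e$ do touch, because $t\in A_e^+$ and $\{u_t=0\}\setminus\Sigma_t$ is finite. Finally, every component of $\Omega_t$ contains a charge. So the closure of each face is a closed disc, and two adjacent faces touch only once. By the Schoenflies theorem, $\Omega_t$ is the required pinched neighborhood of $G^*$, with one charge at each vertex.
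\end{proof}

\section{Examples}

We conclude by reading off some explicit consequences of Theorem \ref{main}.

\subsection{A connected region of exclusion}

\begin{cor}
Let $\Sigma$ be a pinched region with connected complement and $f\ge2$ faces, and let $e_F$ be the number of double points on the face $F$. Then $\Sigma$ is realized by $n$ positive charges, or equivalently by a quadrature domain of order $n$, if and only if
\[f+\sum_F\max(e_F-3,0)\le2n-4.\]
\end{cor}

\begin{proof}
Put $s_F=\max(e_F,3)$, so that the left side equals $w$. In the graph of a simple dissection, the face $F$ has degree at least $s_F$. Euler's formula gives $\sum(\deg F-2)=2n-4$, which proves necessity.

Conversely, add notches so that each $F$ has $s_F$ corners. A face and its neighbors contribute at least $2e_F-2$ to $w$, so $s_F\le n$. Suppose that a run passes through $r\ge n-1$ double points. If each of its $r-1$ inner faces had a third neighbor, there would be at least $2r>2n-4$ faces. So one of them has $e_F=2$. Move its notch to the side of the run.

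This splits the run and merges two runs on the other side. The merged run shares exactly two double points with the original one. There are at most $2n-5$ double points, so it passes through at most $2n-3-r\le n-2$ of them. After finitely many such moves, Lemma \ref{corners} applies.
\end{proof}

Here $f$ is the connectivity plus the number of double points, the quantity bounded in \cite{RM}. For instance, one face touching five others has $f=6$, which that bound allows for $n=5$. In fact it requires $n\ge6$.

\subsection{Two components}

Components containing $n_1,n_2\ge2$ charges touch at most $2(n_1+n_2)-4$ times, because their contacts form a simple bipartite plane graph. B\'ezout's theorem gives only $n_1n_2$.

The bound is attained. Take a simple quadrangulation with $n_1$ black and $n_2$ white vertices, and let its edges be the contacts. The black diagonals of its faces form a plane graph whose dual is formed by the white diagonals. As necks, use a spanning tree of the first and the complementary spanning tree of the second.

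\subsection{The number of singular points}

\begin{cor}
For $n\ge3$ positive charges, $\partial\Sigma$ has at most $3n-6$ singular points, counting both cusps and double points. It has $3n-6$ double points exactly when $\Omega$ is a packing of $n$ caps whose contact graph is a triangulation.
\end{cor}

\begin{proof}
A component of order $n_j$ and connectivity $b_j$ contains $n_j+b_j-2$ cross-cuts of a simple dissection. Cross-cuts and double points together number at most $3n-6$. This proves the second assertion. For the first, by \eqref{RH} it suffices to show that each cusp accounts for two critical points of $\varphi$. One is the cusp itself.

At a cusp choose a coordinate $\zeta$ with $X_+=\{\operatorname{Re}\zeta>0\}$ and $\eta(\zeta)=-\bar\zeta$, and write $\varphi=z_0+A(\zeta^2+B\zeta^3+\cdots)$. Injectivity on $X_+$ requires $\operatorname{Re}B\le0$. By \eqref{grad}, the derivative of $u\circ\varphi$ along the positive axis is a positive multiple of $(\operatorname{Re}B)\zeta^4+O(\zeta^5)$. Since $u\ge0$, we get $\operatorname{Re}B=0$.

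Hence $(\eta\tau)^2=\zeta+2(\operatorname{Re}B)\zeta^2+\cdots$ has at least two repelling directions. They are equally spaced and not tangent to $\partial X_+$, so one points into $X_+$. It is attracting for $R^2$. By Fatou's argument (compare \cite[\S3]{RM}), the orbit of a critical point of $R$ converges to the cusp. Otherwise the inverse Fatou coordinate would continue, by repeated lifting, to a nonconstant holomorphic map $\mathbb C\to\Omega$.
\end{proof}

\end{document}
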